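\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\def\pp{P_{\text{alert}}}
\def\pa{P_{\text{avg}}}
\def\msg{\text{MSG}}
\def\fa{\text{FA}}
\def\md{\text{MD}}
\def\Ea{E_{\text{ALERT}}}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\xb{\mathbf{x}}
\def\yb{\mathbf{y}}
\def\zb{\mathbf{z}}
\def\ub{\mathbf{u}}
\def\vb{\mathbf{v}}
\def\cb{\mathbf{c}}
\def\mb{\mathbf{m}}
\def\one{\mathbf{1}}
\def\Dec{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the AWGN Red Alert Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a code for the additive white Gaussian noise channel must carry, alongside its standard messages, one ``red alert'' message that should almost never be missed. Nazer, Shkel, and Draper found the best exponent of the missed detection probability at every rate, by estimating the volumes and probabilities of high-dimensional cones and shells. This paper gives a short, self-contained proof of their theorem. Achievability is a union bound over half-spaces, applied on top of an arbitrary good channel code. The converse consists of one instance of Jensen's inequality, used twice, followed by Cauchy--Schwarz. The proof covers all rates from zero up to and including capacity.
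\end{abstract}

\section{Introduction}

Some messages matter far more than others. A sensor may lose a routine report at little cost, but its warning of a failure has to get through. Likewise, streaming schemes with feedback depend on a reserved codeword with which the transmitter warns the receiver of an impending mistake \cite{kudryashov79,sahai08}. In both settings, the standard messages need only a vanishing error probability, and we would like to spend everything else on the error exponent of a single ``red alert'' message.

For the additive white Gaussian noise (AWGN) channel, the optimal exponent was determined by Nazer, Shkel, and Draper \cite{nsd13}. In this paper, we prove their theorem again, starting from the observation that it has the form
\begin{align}
\text{exponent} = \frac{(\text{distance})^2}{2nN} - R \ , \label{e:slogan}
\end{align}
where $n$ is the blocklength, $N$ is the noise variance, $R$ is the rate, and the distance is measured from the red alert codeword to the standard codewords. A union bound attains (\ref{e:slogan}) with the smallest such distance, and Jensen's inequality shows that (\ref{e:slogan}) cannot be exceeded with the root-mean-square distance. All that is left is to see how far a reliable codebook can be moved from a point, which is a calculation with second moments. The shape of the decoding regions never has to be determined.

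\subsection{Related Work}

The closest work is \cite{nsd13}, which contains the only earlier proof of the Gaussian theorem that we know of. It uses eleven lemmas, along with Cram\'er's Theorem and the ordinary coding theorem. For achievability, it bounds the distance and the angle from the red alert codeword to the channel output, and evaluates the resulting conical shell with Shannon's solid angle estimate \cite{shannon59}. For the converse, it passes to a subcode in a thin shell, bounds the volume of the decoding regions, finds the best placement of that volume, and applies a large deviations lower bound. None of these estimates is needed below. We do keep the idea from \cite{nsd13} of offsetting the standard codewords away from the red alert codeword. Remark 3 of \cite{nsd13} also interprets the achievability result through the Chernoff--Stein Lemma, applied to the output distribution of a random codebook; it does not address the converse.

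For discrete memoryless channels, the exponent is due to Borade, Nakibo\u{g}lu, and Zheng \cite{bnz09} and, in the binary symmetric case, to Sahai and Draper \cite{sd08}. Wang \textit{et al.} \cite{wccw12} gave another proof by the method of types, and Nakibo\u{g}lu \textit{et al.} \cite{ngzc13} treated variable-length codes with feedback. The idea of combining Fano's inequality with the divergence from the red alert output distribution comes from the converse in \cite{bnz09}. Closely related questions arise when a receiver must decide between a codeword and silence. In that setting, Merhav \cite{merhav13} studied detectors that depend on the individual codewords, as ours does, and Lancho, \"Ostman, and Durisi \cite{lod21} derived non-asymptotic bounds from binary hypothesis tests.

Our individual tools are standard. Lemma \ref{l:fano} is the Fano-type weakening of the meta-converse of Polyanskiy, Poor, and Verd\'u \cite[Theorem 27]{ppv10}, and its proof is the easy half of the Donsker--Varadhan variational formula. Adding one coordinate to equalize the energies of codewords goes back to Shannon \cite{shannon59}. At $R=C$, we silence a few codewords to save power for the others, as in \cite[Theorem 77]{polyanskiy10} and \cite{kv15}. The contribution of this paper is the reduction to (\ref{e:slogan}) and the short proof that results.

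\section{Problem Statement}

We work in the model of \cite{nsd13}. Logarithms are natural, vectors are set in boldface, $\one$ is the all ones vector, $\|\cdot\|$ is the Euclidean norm, and $\chi\{\cdot\}$ is the indicator of an event. The constants $N>0$ and $\pp \geq \pa > 0$ are fixed throughout.

\begin{definition}[Encoder]
A code of blocklength $n$ and rate $R$ has a \textit{red alert message} $w=0$ and $M = \lceil e^{nR} \rceil$ equally likely \textit{standard messages} $w \in \{1,\ldots,M\}$. Their codewords $\xb(w) \in \mathbb{R}^n$ must satisfy
\begin{align}
\frac{1}{M}\sum_{w=1}^M \|\xb(w)\|^2 \leq n\pa \ , \quad \|\xb(0)\|^2 \leq n\pp \ . \label{e:power}
\end{align}
\end{definition}

\begin{definition}[Channel and Decoder]
The receiver observes $\yb = \xb(w) + \zb$, where $\zb \sim \mathcal{N}(\mathbf{0},N\mathbf{I})$ is independent of $w$. It outputs $\hat{w} = \Dec(\yb)$ for some measurable map $\Dec : \mathbb{R}^n \to \{0,1,\ldots,M\}$.
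\end{definition}

\begin{definition}[Error Probability]
The probabilities of \textit{missed detection}, \textit{false alarm}, and \textit{message error} are
\begin{align*}
p_{\md} &= \P(\hat{w} \neq 0 \mid w = 0) \\
p_{\fa} &= \P(\hat{w} = 0 \mid w \neq 0) \\
p_{\msg} &= \P(\hat{w} \neq w \mid w \neq 0, \hat{w} \neq 0) \ .
\end{align*}
\end{definition}

\begin{definition}[Error Exponent] \label{d:exponent}
An exponent $\Ea$ is \textit{achievable} at rate $R$ if, for each $\epsilon>0$ and all sufficiently large $n$, some code of rate $R$ has $p_{\fa} < \epsilon$, $p_{\msg} < \epsilon$, and $-\frac{1}{n}\log p_{\md} > \Ea - \epsilon$.
\end{definition}

It is convenient to merge the last two kinds of error into $p_e = \P(\hat{w} \neq w \mid w \neq 0)$. Since $p_e = p_{\fa} + (1-p_{\fa})p_{\msg}$, we have\footnote{The same inequalities hold if $p_{\msg}$ is computed separately for each standard message and then averaged, since they hold message by message.}
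\begin{align}
\max(p_{\fa},p_{\msg}) \leq p_e \leq p_{\fa} + p_{\msg} \ . \label{e:pe}
\end{align}
Finally, $C = \frac{1}{2}\log(1+\pa/N)$ denotes the capacity.

\section{Main Result}

To support rate $R$, the standard codewords must spread out around their centroid with power at least
\begin{align}
S = N(e^{2R}-1) \ .
\end{align}
If they use power $s$ for this purpose, then $\pa - s$ remains for moving the centroid away from the red alert codeword. Their mean squared distance from it can then be as large as $n\Delta(s)$, where
\begin{align}
\Delta(s) = \pp + \pa + 2\sqrt{\pp(\pa - s)} \ .
\end{align}
The function $\Delta$ is positive, continuous, and decreasing on $(-\infty,\pa]$, and $R \leq C$ is equivalent to $S \leq \pa$. Substituting $n\Delta(S)$ into (\ref{e:slogan}) gives the formula that we will prove.

\begin{theorem}[Nazer, Shkel, and Draper] \label{t:main}
For every $0 \leq R \leq C$, the largest achievable red alert exponent is
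\begin{align*}
E(R) &= \frac{\pp + \pa + 2\sqrt{\pp(\pa + N(1-e^{2R}))}}{2N} - R \\
&= \frac{\Delta(S)}{2N} - R \ .
\end{align*}
\end{theorem}

The two halves of the theorem are Lemma \ref{l:achievable} and Lemma \ref{l:converse}.

\section{Codebook Construction} \label{s:codebook}

We start from an ordinary channel code, which need not have any special structure.

\begin{lemma}[Shannon] \label{l:shannon}
Let $s>0$ and $0 \leq R < \frac{1}{2}\log(1+s/N)$. For each $n \geq 2$, there are $M = \lceil e^{nR} \rceil$ codewords $\vb(w) \in \mathbb{R}^{n-1}$ with $\|\vb(w)\|^2 \leq ns$, and a decoder, whose average error probability $\eta_n$ in Gaussian noise of variance $N$ tends to zero as $n \to \infty$.
\end{lemma}

This is the usual AWGN coding theorem. For completeness, Appendix \ref{a:shannon} recalls its proof.

Assume that $R<C$ and choose any $s$ with $S < s \leq \pa$. The red alert code is built as follows.

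\begin{enumerate}
\item Identify $\mathbb{R}^{n-1}$ isometrically with the hyperplane orthogonal to $\one$, and place the codewords $\vb(w)$ of Lemma \ref{l:shannon} in this hyperplane.
\item Spend the unused power of each standard codeword in the direction $\one$, and send the red alert the opposite way:
\begin{align*}
\xb(w) &= \vb(w) + \sqrt{\pa - \|\vb(w)\|^2/n}\ \one \ , \\
\xb(0) &= -\sqrt{\pp}\ \one \ .
\end{align*}
Then $\|\xb(w)\|^2 = n\pa$ for $w \neq 0$, so (\ref{e:power}) holds. Also, $-\xb(0)^T\xb(w) \geq n\sqrt{\pp(\pa-s)}$, and hence
\begin{align}
\|\xb(w) - \xb(0)\| \geq L \triangleq \sqrt{n\Delta(s)} \ . \label{e:distance}
\end{align}
\item Let $\ub(w)$ be the unit vector pointing from $\xb(0)$ to $\xb(w)$, and define the half-space
\begin{align*}
\mathcal{H}_w = \big\{ \yb : \ub(w)^T(\yb - \xb(0)) \geq L - n^{1/4} \big\} \ .
\end{align*}
\item To decode, project $\yb$ onto the hyperplane and run the decoder of Lemma \ref{l:shannon} to get a candidate $\tilde{w}$. Output $\tilde{w}$ if $\yb \in \mathcal{H}_{\tilde{w}}$, and output $0$ otherwise.
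\end{enumerate}

\section{Achievability}

Each half-space is tested with a single scalar Gaussian. We therefore need only the bound
\begin{align}
\P(\ub^T\zb \geq t) \leq e^{-t^2/(2N)} \ , \label{e:tail}
\end{align}
which holds for every unit vector $\ub$ and every $t \geq 0$.

\begin{lemma} \label{l:achievable}
The exponent $E(R)$ is achievable for every $0 \leq R \leq C$.
\end{lemma}

\begin{IEEEproof}
First let $R<C$, and use the code of Section \ref{s:codebook}. Suppose that a standard message $w$ is sent. The projection of $\yb$ is $\vb(w)$ plus white Gaussian noise of variance $N$, so $\tilde{w} \neq w$ with average probability $\eta_n$. By (\ref{e:distance}), $\yb \notin \mathcal{H}_w$ implies $\ub(w)^T\zb < -n^{1/4}$. Thus
\begin{align*}
p_e \leq \eta_n + e^{-\sqrt{n}/(2N)} \to 0 \ ,
\end{align*}
and $p_{\fa}$ and $p_{\msg}$ vanish by (\ref{e:pe}).

If the red alert is sent, then $\yb - \xb(0) = \zb$, and a missed detection requires $\yb$ to lie in one of the $M$ half-spaces. For $n$ large enough that $L \geq n^{1/4}$, the union bound and (\ref{e:tail}) give
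\begin{align*}
p_{\md} \leq M \exp\bigg(-\frac{(L - n^{1/4})^2}{2N}\bigg) = e^{-n\left(\frac{\Delta(s)}{2N} - R\right) + o(n)} \ .
\end{align*}
Taking $s$ close to $S$ shows that $E(R)$ is achievable.

Now let $R=C$ and fix $\epsilon \in (0,1)$. Apply the case just proved with $\pa$ replaced by $\pa/(1-\epsilon/2)$. This raises the capacity strictly above $R$ and can only increase the expression for $E(R)$. Then replace $\lceil \epsilon M/2 \rceil$ of the standard codewords by $\mathbf{0}$, keeping $\xb(0)$ and the decoder as they are. Since all standard codewords had the same energy, this restores (\ref{e:power}). It leaves $p_{\md}$ unchanged and adds at most $\epsilon/2 + 1/M$ to $p_e$. As $M \to \infty$, we have $p_e < \epsilon$ for large $n$.
\end{IEEEproof}

\begin{remark}
For $R<C$, every standard codeword has energy exactly $n\pa$ and every symbol of $\xb(0)$ has magnitude $\sqrt{\pp}$. So the same exponent is achieved under a per-codeword constraint on the standard messages and a peak constraint on the red alert, as noted in \cite[Remark 1]{nsd13}.
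\end{remark}

\section{Converse}

In this section, $w$ is uniform on $\{1,\ldots,M\}$, $\xb = \xb(w)$, and $\yb = \xb + \zb$. Lemma \ref{l:fano} compares the channel output with an arbitrary spherical Gaussian, and we will make two choices of this Gaussian.
\begin{itemize}
\item Centered on the red alert codeword, it bounds the exponent in terms of the mean squared distance.
\item Centered on the centroid of the standard codewords, it shows that they must spread out, which limits this distance.
\end{itemize}

\begin{lemma} \label{l:fano}
Consider a code with $p_e<1$. Let $q$ be the density of $\mathcal{N}(\cb,\sigma^2\mathbf{I})$, for any $\cb \in \mathbb{R}^n$ and $\sigma^2>0$, and let $\beta = \int_{\{\Dec \neq 0\}} q$. Then
\begin{align*}
(1-p_e)\log\frac{M}{\beta} &\leq \log 2 + \frac{n}{2}\log\frac{\sigma^2}{N} \\
&\quad + \frac{\E\|\xb-\cb\|^2 + nN}{2\sigma^2} - \frac{n}{2} \ .
\end{align*}
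\end{lemma}

\begin{IEEEproof}
Since $p_e<1$, the set $\{\Dec \neq 0\}$ has positive volume, so $\beta>0$. Let $f_w$ be the density of $\yb$ given $w$, and put
\begin{align*}
T = \Big(\frac{M}{\beta}\Big)^{\chi\{\hat{w}=w\}} \, \frac{q(\yb)}{f_w(\yb)} \ .
\end{align*}
The density $f_w$ cancels when we take the expectation, leaving
\begin{align*}
\E[T] \leq \frac{1}{M}\sum_{w=1}^M \bigg(1 + \frac{M}{\beta}\int_{\{\Dec = w\}} q \bigg) = 2 \ .
\end{align*}
By Jensen's inequality, $\E[\log T] \leq \log 2$. On the other hand,
\begin{align*}
\log T &= \chi\{\hat{w}=w\}\log\frac{M}{\beta} - \frac{n}{2}\log\frac{\sigma^2}{N} \\
&\quad - \frac{\|\yb-\cb\|^2}{2\sigma^2} + \frac{\|\zb\|^2}{2N} \ .
\end{align*}
The claim follows from $\P(\hat{w}=w) = 1-p_e$, $\E\|\zb\|^2 = nN$, and $\E\|\yb-\cb\|^2 = \E\|\xb-\cb\|^2 + nN$.
\end{IEEEproof}

\begin{lemma} \label{l:converse}
If $\Ea$ is achievable at a rate $0 \leq R \leq C$, then $\Ea \leq E(R)$.
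\end{lemma}

\begin{IEEEproof}
Fix $\epsilon \in (0,1/2)$ and take a code as in Definition \ref{d:exponent} with $n \geq 1/\epsilon$. Then $\frac{1}{n}\log 2 \leq \epsilon$, and $p_e < 2\epsilon$ by (\ref{e:pe}). Let $\mb = \E[\xb]$ be the centroid and let $V = \frac{1}{n}\E\|\xb-\mb\|^2$.

Apply Lemma \ref{l:fano} with $\cb = \xb(0)$ and $\sigma^2 = N$. For this choice $\beta = p_{\md}$, so dividing by $n$ gives
\begin{align}
(1-2\epsilon)(R + \Ea - \epsilon) \leq \epsilon + \frac{\E\|\xb-\xb(0)\|^2}{2nN} \ . \label{e:first}
\end{align}
Apply it again with $\cb = \mb$ and $\sigma^2 = N+V$. Using only $\beta \leq 1$, we get $(1-2\epsilon)R \leq \epsilon + \frac{1}{2}\log(1+V/N)$, that is,
\begin{align}
V \geq S_\epsilon \triangleq N\big(e^{2(1-2\epsilon)R - 2\epsilon} - 1\big) \ . \label{e:second}
\end{align}
By (\ref{e:power}) and (\ref{e:second}), the centroid satisfies
\begin{align*}
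\|\mb\|^2 = \E\|\xb\|^2 - nV \leq n(\pa - S_\epsilon) \ .
\end{align*}
Therefore, by (\ref{e:power}) and the Cauchy--Schwarz inequality,
\begin{align*}
\E\|\xb-\xb(0)\|^2 &= \E\|\xb\|^2 + \|\xb(0)\|^2 - 2\,\mb^T\xb(0) \\
&\leq n\Delta(S_\epsilon) \ .
\end{align*}
Substitute this into (\ref{e:first}) and let $\epsilon \to 0$. Since $S_\epsilon \to S$, we obtain $R + \Ea \leq \Delta(S)/(2N)$.
\end{IEEEproof}

This completes the proof of Theorem \ref{t:main}.

\section{Conclusions}

We have shown that the AWGN red alert exponent follows from a scalar Gaussian tail bound and the second moments of the codebook. The argument also explains the terms of the formula. The term $\Delta(S)/(2N)$ is the exponent of confusing the red alert with one standard codeword at the largest distance that the rate allows, and $R$ is the price of a union bound over all of them. Below capacity, the construction turns any capacity-approaching code into an asymptotically optimal red alert code, at the cost of one extra dimension and one threshold test at the decoder.

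\appendices
\section{Proof for Section \ref{s:codebook}} \label{a:shannon}

The following is the classical random coding argument with a threshold decoder \cite{shannon57}.

\begin{IEEEproof}[Proof of Lemma \ref{l:shannon}]
Choose $r \in (0,s)$ with $I \triangleq \frac{1}{2}\log(1+r/N) > R$. Draw the $\vb(w)$ independently from $\mathcal{N}(\mathbf{0},r\mathbf{I})$ on $\mathbb{R}^{n-1}$. Let $f(\cdot|\vb)$ be the density of $\mathcal{N}(\vb,N\mathbf{I})$, and let $g = \E[f(\cdot|\vb(1))]$, which is the density of $\mathcal{N}(\mathbf{0},(r+N)\mathbf{I})$. Say that $w$ \textit{passes} if $f(\yb|\vb(w)) > nM g(\yb)$. The decoder outputs the smallest message that passes, or $1$ if there is none. The encoder sends $\vb(w)$ if $\|\vb(w)\|^2 \leq ns$, and sends $\mathbf{0}$ otherwise.

Fix a message $w$ and let $\yb = \vb(w) + \zb$. An error requires one of three events.
\begin{itemize}
\item $\|\vb(w)\|^2 > ns$. Since $r<s$, this has vanishing probability by the law of large numbers.
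\item The message $w$ does not pass. The variable $\log(f(\yb|\vb(w))/g(\yb))$ is a sum of $n-1$ i.i.d.\ terms of mean $I$, while $\frac{1}{n}\log(nM) \to R < I$. So this probability vanishes as well.
\item Some $w' \neq w$ passes. As $\vb(w')$ is independent of $\yb$, the ratio $f(\yb|\vb(w'))/g(\yb)$ has mean $1$. By Markov's inequality and the union bound, this event has probability at most $1/n$.
\end{itemize}
These bounds do not depend on $w$. Hence the average error probability vanishes in expectation over the codebook, and for each $n$ some fixed codebook does at least as well as this expectation.
\end{IEEEproof}

\end{document}
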